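\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Local contraction of stochastic affine recursions\\ without moments or proximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
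\maketitle

\begin{abstract}
Let $X_{n+1}=A_{n+1}X_n+B_{n+1}$ be driven by i.i.d.\ invertible affine maps of $\R^d$. We prove that this recursion is locally contractive as soon as the linear parts are irreducible and not isometric and the maps have no common fixed point. Its invariant Radon measure is therefore unique, up to a constant, whenever it is recurrent. This removes the moment condition, the centring, the proximality and the strong irreducibility from a recent theorem of Aoun, Brofferio and Peign\'e. For their finer statement, local contraction in every direction, we replace the second logarithmic moment by a first one, and we show that proximality cannot then be dropped. The proofs use a supermartingale built from an excessive measure on the affine hyperplanes, and a mass transport argument.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $d\geq1$, and let $\gamma_n=(B_n,A_n)$ be i.i.d.\ elements of the group $\Aff(\R^d)$ of invertible affine maps, with law $\mu$, acting by $x\mapsto A_nx+B_n$. We study the recursion
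\[
X^x_{n+1}=A_{n+1}X_n^x+B_{n+1},\qquad X_0^x=x\in\R^d .
\]
With $\Pi_n:=A_n\cdots A_1$, two trajectories differ by $X_n^x-X_n^y=\Pi_n(x-y)$. The recursion is \emph{locally contractive} if, for every $x\in\R^d$ and every compact set $K$,
\begin{equation}\label{eq.LC}
\P\Bigl(\forall y\in\R^d,\ |X_n^x-X_n^y|\,\one_{X_n^x\in K}\to0\Bigr)=1 .
\end{equation}
When $\E\ln^+|A_1|<\infty$, we write $\lambda_1\geq\lambda_2\geq\cdots$ for the Lyapunov exponents of $(\Pi_n)$, with values in $[-\infty,\infty)$.

Let $\Gamma$ be the semigroup generated by $\supp\mu$ and the identity, and let $\Lambda$ be the semigroup of its linear parts. One calls $\Lambda$ \emph{strongly irreducible} if it preserves no finite union of non-zero proper subspaces, and \emph{proximal} if one of its elements has a simple dominant eigenvalue.

\paragraph{Local contraction.}
Aoun, Brofferio and Peign\'e \cite[Theorem 1]{ABP} prove \eqref{eq.LC} for $d\geq2$, simultaneously for all $x$. They assume that $\Lambda$ is strongly irreducible and proximal, that $\Gamma$ has no fixed point, that $\lambda_1=0$, and that
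\begin{equation}\label{eq.M2}
\E\bigl[(\ln^+|A_1|+\ln^+|A_1^{-1}|+\ln^+|B_1|)^2\bigr]<\infty .
\end{equation}
Our first theorem needs only the following conditions on the support of $\mu$.
\begin{itemize}[leftmargin=4em]
\item[\textbf{(Irr)}] $\Lambda$ preserves no subspace other than $\{0\}$ and $\R^d$.
\item[\textbf{(NI)}] $\Lambda$ preserves no Euclidean norm.
\item[\textbf{(NF)}] $\Gamma$ fixes no point of $\R^d$.
\end{itemize}

\begin{theo}\label{th.main}
Let $d\geq1$ and assume {\bf(Irr)}, {\bf(NI)} and {\bf(NF)}. Then the recursion is locally contractive. More precisely, exactly one of the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item Almost surely, for all $x\in\R^d$,
\[
\frac{|\Pi_n|}{1+|X_n^x|}\longrightarrow0 .
\]
In particular, \eqref{eq.LC} holds with ``$\forall x$'' inside the probability.
\item $|\Pi_n|\to\infty$ a.s., and for each $x\in\R^d$, almost surely,
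\[
0<\liminf_n\frac{|X_n^x|}{|\Pi_n|}\leq\limsup_n\frac{|X_n^x|}{|\Pi_n|}<\infty .
\]
\end{enumerate}
If $\E\ln^+|A_1|<\infty$ and $\lambda_1\leq0$, then {\rm(i)} holds.
\end{theo}

No moment of $B_1$ or of $A_1^{-1}$ is used, even in the last assertion. Conditions {\bf(NI)} and {\bf(NF)} cannot be omitted. The simple random walk on $\mathbb Z$ is not locally contractive, and at a fixed point $x$ property \eqref{eq.LC} would force $\Pi_n\to0$.

\paragraph{Uniqueness of the invariant Radon measure.}
A locally contractive system is either transient from every point or recurrent from every point. In the second case it has a unique invariant Radon measure up to a constant \cite[Lemma 2.2, Proposition 2.7, Theorem 2.13]{PW}. Theorem~\ref{th.main} therefore gives the following.

\begin{coro}\label{cor.unique}
Assume {\bf(Irr)}, {\bf(NI)} and {\bf(NF)}. Either $|X_n^x|\to\infty$ a.s.\ for every $x$, or $\liminf_n|X_n^x|<\infty$ a.s.\ for every $x$. In the second case there is a non-zero invariant Radon measure on $\R^d$, unique up to a positive factor.
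\end{coro}

This applies in particular to the non-proximal recursions shown to be recurrent in the last section of \cite{ABP24}, provided they satisfy the three conditions.

\paragraph{Local contraction in every direction.}
The theorem of \cite{ABP} also controls the projection of the trajectories by any linear form. We obtain this part under a first moment.

\begin{theo}\label{th.dir}
Let $d\geq2$. Assume that $\Lambda$ is strongly irreducible and proximal, that {\bf(NF)} holds, that
\[
\E\bigl[\ln^+|A_1|+\ln^+|B_1|\bigr]<\infty,
\]
and that $\lambda_1=0$. Then, for every linear form $\tilde v$, almost surely,
\begin{equation}\label{eq.ratio}
\forall x\in\R^d,\qquad \frac{|\tilde v\,\Pi_n|}{1+|\tilde vX_n^x|}\longrightarrow0 .
\end{equation}
Consequently, for every compact interval $I$,
\begin{equation}\label{eq.dir}
\P\Bigl(\forall x,y\in\R^d,\ \tilde v(X_n^x-X_n^y)\,\one_{\tilde vX_n^x\in I}\to0\Bigr)=1 .
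\end{equation}
Moreover, almost surely, for all $x,y$ and every non-degenerate compact interval $I$, the segment $[\tilde vX_n^x,\tilde vX_n^y]$ contains $I$ for only finitely many $n$.
\end{theo}

Theorems~\ref{th.main} and~\ref{th.dir} together contain Theorems 1 and 3 of \cite{ABP}. In contrast with Theorem~\ref{th.main}, proximality is needed here.

\begin{prop}\label{prop.example}
There is a law $\mu$ on $\Aff(\R^2)$ with $\Lambda$ strongly irreducible, satisfying {\bf(NI)}, {\bf(NF)}, $\E[\ln^+|A_1|+\ln^+|A_1^{-1}|+\ln^+|B_1|]<\infty$ and $\lambda_1=0$, for which the probability in \eqref{eq.dir} is zero for some $\tilde v$ and $I$.
\end{prop}

We do not know whether \eqref{eq.dir} holds without proximality under \eqref{eq.M2}, or when $x$ is fixed in advance. We prove no new recurrence criterion.

\subsection{Context and prior results}

\paragraph{Scalar linear part.}
Local contraction was discovered by Babillot, Bougerol and \'Elie \cite{BBE}, for centred recursions with logarithmic moments of order $2+\varepsilon$. Brofferio \cite{Br} reduced this to a first moment. Alsmeyer and Iksanov \cite{AI} need no moment for oscillating recursions with non-negative coefficients, where monotonicity prevents cancellations. With translations of both signs, Theorem~\ref{th.main} is, to our knowledge, new even for $d=1$.

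\paragraph{Matrix linear part.}
Brofferio \cite{Br2} treats a class of triangular matrices. Brofferio, Peign\'e and Pham \cite{BPP} treat uniformly positive matrices, and Grama, Mentemeier and Xiao \cite{GMX} estimate the tails of the invariant measure in that setting. The closest work to ours is \cite{ABP}. It builds an invariant measure on pairs of points above a stationary affine line and proves that the two-point motion is dissipative. Proximality provides the line, and \eqref{eq.M2} makes the logarithm of its distance to the origin integrable.

\paragraph{Stationary measures and martingales.}
On the real line, a stationary measure for the inverse maps turns the mass of an image interval into a martingale. This idea is used by Deroin, Kleptsyn, Navas and Parwani \cite{DKNP}, and Gordenko \cite{Go} studies the duality between forward and inverse dynamics. We carry it to $\R^d$ by measuring a set through the hyperplanes that meet it, as in Crofton's formula. Our treatment of finite stationary measures adapts arguments of Furstenberg \cite{Fu}. Stationary probability measures on affine Grassmannians were studied, under moment conditions, by Benoist and Bru\`ere \cite{BB} and by Aoun and Sert \cite{AS}.

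\subsection{Strategy of the proof and organisation of the paper}

\paragraph{A width that is a supermartingale.}
The inverse maps define a Markov chain on the affine hyperplanes. When $\Lambda$ is unbounded, this chain has a non-zero excessive Radon measure $\kappa$, whatever the tails of $\mu$. Let $W(C)$ be the $\kappa$-mass of the hyperplanes meeting $C$. Then $W(\gamma_n\cdots\gamma_1C)$ is a non-negative supermartingale, so it stays bounded. If $\kappa$ is infinite, every line has infinite width, and the walk cannot stretch a segment to a whole line. An algebraic lemma, which takes the place of proximality, turns this into (i). If $\kappa$ is finite, the martingale limit gives (ii).

\paragraph{Transporting mass between starting times.}
For Theorem~\ref{th.dir} we count the times $n$ at which the hyperplane $\ker\tilde v$ meets the image of a ball started at time $0$. By stationarity we may instead fix $n$ and vary the starting time. We show that only boundedly many ``good'' starting times can succeed for the same $n$. This requires no moment of the position of the stationary line.

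\paragraph{Organisation of the paper.}
Section~\ref{sec.prelim} contains preliminaries. Section~\ref{sec.width} constructs $W$, and Section~\ref{sec.main} proves Theorem~\ref{th.main}. Section~\ref{sec.dir} proves Theorem~\ref{th.dir} and Proposition~\ref{prop.example}.

\section{Setting and preliminary results}\label{sec.prelim}

\subsection{Notation and classical facts}

We index the sequence $(\gamma_k)$ by $\mathbb Z$ and write $\theta$ for the shift. For $j\leq k$ put
\[
L_{j,k}=\gamma_k\cdots\gamma_{j+1},\qquad \Pi_{j,k}=A_k\cdots A_{j+1},\qquad L_n=L_{0,n}.
\]
The closed ball of centre $x$ and radius $r$ is $\cB(x,r)$, and $\cB_r=\cB(0,r)$. The norm of the restriction of a linear map $M$ to a subspace $V$ is $|M|_V$.

An affine map $g=(B,A)$, possibly non-invertible, acts on $\R^{d+1}$ by $\hat g(x,t)=(Ax+tB,t)$. An affine function $f$ with linear part $\nabla f$ gives the linear form $\hat f(x,t)=\nabla f\,x+tf(0)$. Let $\cC$ be the closure of $\{t\hat\gamma: t\in\R,\ \gamma\in\Gamma\}$ in the space of matrices. It is a semigroup. Each $M\in\cC$ preserves $\R^d\times\{0\}$; we write $M^\circ$ for the restriction, so that $(NM)^\circ=N^\circ M^\circ$.

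We say that $x\in\R^d$ is a \emph{centre} of $M\in\cC$ if $M\neq0$ and $M(x,1)=0$. In that case $\Img M=\Img M^\circ\times\{0\}$, and in particular $M^\circ\neq0$.

Under {\bf(Irr)}, if $P$ is a non-zero linear map on $\R^d$ and $Q$ is a non-zero linear map into $\R^d$, then
\begin{equation}\label{eq.irr}
PAQ\neq0\quad\text{for some }A\in\Lambda .
\end{equation}
We use two standard algebraic facts. The Zariski closure of a semigroup of invertible matrices is a group. By Clifford's theorem, an irreducible representation restricted to a normal subgroup is a direct sum of translates of one irreducible subrepresentation.

The following results are needed only for the statements that involve $\lambda_1$.
\begin{enumerate}[label=(F\arabic*)]
\item If $\Lambda$ is strongly irreducible and $v\neq0$, then $\inf_n|\Pi_nv|/|\Pi_n|>0$ a.s.\ \cite[Proposition III.3.2]{BL}.
\item In a probability preserving system, if $F^+$ is integrable and the Birkhoff sums of $F$ tend to $+\infty$ a.e., then $F$ is integrable and $\int F>0$ \cite[Lemma II.2.3]{BL}.
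\item If $d\geq2$, $\Lambda$ is strongly irreducible and proximal, $\E\ln^+|A_1|<\infty$ and $\lambda_1=0$, then $\lambda_2<0$ \cite[Theorem III.6.1]{BL}.
\item If $\E\ln^+|A_1|<\infty$ and $\lambda_2<\lambda_1$, there is a random hyperplane $V$, a function of $(A_k)_{k\geq1}$, with $\limsup_n\frac1n\ln|\Pi_n|_V\leq\lambda_2$ a.s.\ (Oseledets' theorem; see \cite[Theorem 1.6]{Ru}).
\item Suppose that $\E[\ln^+|A_1|+\ln^+|B_1|]<\infty$ and that $\Gamma$ preserves no non-empty proper affine subspace. If the recursion has an invariant probability measure, then $\lambda_1<0$ \cite[Theorem 2.5]{BP}.
\end{enumerate}

\subsection{Cluster points and excessive measures}

The next two lemmas are classical; for the second, see \cite{Lin}.

\begin{lemma}\label{lem.cluster}
Let $\Aff(\R^d)$ act continuously on the left on a separable metric space $Y$, and let $y\in Y$. Almost surely, the set of cluster points of $(L_ny)_n$ is stable under $\Gamma$. The same holds for a right action and the sequence $(yL_{-n,0})_n$.
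\end{lemma}

\begin{proof}
Let $U\subset Y$ and $O\subset\Aff(\R^d)$ range over countable bases of open sets, with $\mu(O)>0$. By the conditional Borel--Cantelli lemma, almost surely, if $L_ny\in U$ infinitely often, then both $L_ny\in U$ and $\gamma_{n+1}\in O$ infinitely often. Shrinking $U$ to a cluster point $z$ and $O$ to an element $\gamma\in\supp\mu$ shows that $\gamma z$ is a cluster point. The proof for right actions is the same.
\end{proof}

\begin{lemma}\label{lem.excessive}
Let $P$ be a Feller Markov kernel on a locally compact second countable space $Y$. Suppose that some continuous, compactly supported $\phi\geq0$ satisfies $\sum_{n\geq0}P^n\phi>0$ everywhere. Then there is a non-zero Radon measure $m$ with $mP\leq m$. If $m$ is finite, then $mP=m$.
\end{lemma}

\begin{proof}
Fix $y\in Y$. For $\frac12\leq s<1$, let $m_s$ be the multiple of $\sum_ns^n\delta_yP^n$ with $m_s(\phi)=1$. Then $m_sP\leq s^{-1}m_s$. Given a compact set $K$, there are $N$ and $c>0$ with $\sum_{n\leq N}P^n\phi\geq c$ on $K$, whence $c\,m_s(K)\leq2^{N+1}$. So $m_s$ converges vaguely, along a sequence $s\to1$, to a Radon measure $m$ with $m(\phi)=1$. For continuous, compactly supported $\psi\geq0$, the function $P\psi$ is continuous and non-negative, so
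\[
m(P\psi)\leq\liminf m_s(P\psi)\leq m(\psi).
\]
The last assertion holds because $mP$ and $m$ have the same total mass.
\end{proof}

\subsection{Consequences of irreducibility}

\begin{lemma}\label{lem.flats}
Under {\bf(Irr)} and {\bf(NF)}, no non-empty finite family of non-empty proper affine subspaces is stable under $\Gamma$.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_m$ be such a family. The group $G$ generated by $\Gamma$ permutes it, and the subgroup $G_0$ preserving each $F_i$ is normal of finite index. Let $E_i\neq\{0\}$ be the $G_0$-module of affine functions vanishing on $F_i$. The map $f\mapsto\nabla f$ embeds $E_i$ in $(\R^d)^*$, so $E_i$ is semisimple by Clifford's theorem.

The images of the $E_i$ span a non-zero $G$-invariant subspace, which must be $(\R^d)^*$. Hence the space of all affine functions is the sum of the constants and the $E_i$, and it is a semisimple $G_0$-module. The constants thus have a $G_0$-invariant complement, necessarily of the form $\{f:f(x_0)=0\}$. Then $G_0$ fixes $x_0$, and $G$ fixes the barycentre of the finite orbit $Gx_0$. This contradicts {\bf(NF)}.
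\end{proof}

\begin{lemma}\label{lem.bounded}
Under {\bf(Irr)} and {\bf(NI)}, if $\Lambda$ is bounded, then $\Pi_n\to0$ a.s.
\end{lemma}

\begin{proof}
Let $C=\sup_\Lambda|A|$, and suppose first that $\inf_\Lambda|A|=0$. Given $\varepsilon>0$, there is $k$ with $\P(|\Pi_k|<\varepsilon)>0$. Almost surely some block $\Pi_{jk,(j+1)k}$ has norm less than $\varepsilon$, so $\limsup_n|\Pi_n|\leq C^2\varepsilon$. This gives the conclusion.

It remains to exclude $\inf_\Lambda|A|>0$. In that case the quadratic forms $v\mapsto\frac1N\sum_{n<N}\E|\Pi_nv|^2$ have a non-zero cluster point $q$, and $\E q(A_1v)=q(v)$. The subspace $\{q=0\}$ is invariant, so $q$ is positive definite. The non-negative martingales $q(\Pi_ne_i)$, for $e_i$ in a basis, converge a.s.

Take a cluster point $M$ of $(\Pi_n)$ and $i$ with $u:=Me_i\neq0$. By Lemma~\ref{lem.cluster}, $q(Au)=q(u)$ for all $A\in\Lambda$. This polynomial identity extends to the group generated by $\Lambda$. The orbit of $u$ under that group is therefore bounded, and it spans $\R^d$. So the group is bounded and preserves a Euclidean norm, contrary to {\bf(NI)}.
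\end{proof}

The next lemma is our substitute for proximality.

\begin{lemma}\label{lem.centre}
Assume {\bf(Irr)} and that $\Lambda$ is unbounded.
\begin{enumerate}[label=\rm(\alph*)]
\item Some $\pi\in\cC$ has a centre.
\item If $M\in\cC$ and $M^\circ\neq0$, then $NM$ has a centre for some $N\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first recall Burnside's argument that some element of $\Lambda$ has spectral radius greater than $1$. Otherwise $|\tr|\leq d$ on $\Lambda$. Let $\mathcal A$ be the algebra spanned by $\Lambda$, and let $Q\in\mathcal A$ be a limit of matrices $A/|A|$ with $A\in\Lambda$ and $|A|\to\infty$. Then $\tr(aQ)=0$ for all $a\in\mathcal A$. So all powers of $aQ$ have trace zero, and $aQ$ is nilpotent. But if $Qv\neq0$, irreducibility gives $a\in\mathcal A$ with $aQv=v$, a contradiction.

Let $\gamma=(B,A)\in\Gamma$ be such that $A$ has spectral radius greater than $1$. Since $\hat\gamma$ acts as the identity on $\R^{d+1}/(\R^d\times\{0\})$, its generalised eigenspace for the eigenvalue $1$ contains a vector $(x_\star,1)$. Then $\hat\gamma^n(x_\star,1)$ grows at most polynomially, while $|\hat\gamma^n|$ grows exponentially. Any cluster point $\pi$ of $\hat\gamma^n/|\hat\gamma^n|$ has centre $x_\star$.

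(b) Let $r$ be the least rank of $R^\circ$ over all $R\in\cC$ with $R^\circ\neq0$, and let $R$ attain it. By \eqref{eq.irr}, choose $\gamma\in\Gamma$ such that $\pi':=R\hat\gamma\pi$ has $\pi'^\circ\neq0$. Then $\pi'$ has centre $x_\star$, so its rank equals that of $\pi'^\circ$, which is $r$.

By \eqref{eq.irr} again, choose $\gamma'\in\Gamma$ such that $N:=\pi'\hat\gamma'$ satisfies $(NM)^\circ\neq0$. The rank of $NM$ is at most $r$, and the rank of $(NM)^\circ$ is at least $r$. Hence $NM(0,1)=NM(-x,0)$ for some $x\in\R^d$, and $x$ is a centre of $NM$.
\end{proof}

\section{Construction of the width supermartingale}\label{sec.width}

In this section we assume {\bf(Irr)} and that $\Lambda$ is unbounded.

\subsection{An excessive measure on affine hyperplanes}

Let $\cH$ be the locally compact space of affine hyperplanes of $\R^d$. We identify it with the space of classes $[f]$ of non-constant affine functions modulo scalars. The hyperplanes meeting a given compact set form a compact subset of $\cH$. Let $P$ be the Feller kernel that sends $H=[f]$ to the law of $\gamma_1^{-1}H=[f\circ\gamma_1]$.

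\begin{prop}\label{prop.kappa}
There is a non-zero Radon measure $\kappa$ on $\cH$ with $\kappa P\leq\kappa$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.centre}(a), there is $\pi=\lim_kt_k\hat g_k$, with $g_k\in\Gamma$, which has a centre $x_\star$. Choose a continuous, compactly supported $\phi\geq0$ that is positive on all hyperplanes through $x_\star$. Given $[f]\in\cH$, pick $\gamma=(B,A)\in\Gamma$ with $\nabla f\,A\pi^\circ\neq0$. Then $[f\circ\gamma g_k]$ converges to $[\hat f\hat\gamma\pi]$, a hyperplane through $x_\star$. So $\phi([f\circ\gamma g_k])>0$ for large $k$. Since $\gamma g_k$ lies in the support of a convolution power of $\mu$, we get $P^n\phi([f])>0$ for some $n$. Lemma~\ref{lem.excessive} applies.
\end{proof}

\subsection{Widths of compact sets and of lines}

For a compact set $C\subset\R^d$ and a vector $u\in\R^d$, define
\[
W(C)=\kappa\{H:H\cap C\neq\emptyset\}<\infty,\qquad T(u)=\kappa\{[f]:\nabla f\,u\neq0\}\in[0,\infty].
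\]
Thus $T(u)$ is the mass of the hyperplanes transversal to $u$. A hyperplane $H$ meets $\gamma C$ exactly when $\gamma^{-1}H$ meets $C$. So $\kappa P\leq\kappa$ gives
\begin{equation}\label{eq.super}
\E\,W(\gamma_1C)\leq W(C),\qquad\text{and likewise}\qquad \E\,T(A_1u)\leq T(u).
\end{equation}
In particular $W(L_nC)$ is a non-negative supermartingale. We denote its almost sure limit, which is finite, by $W_\infty(C)$.

\begin{lemma}\label{lem.T}
For every $u\neq0$ we have $T(u)>0$. If $\kappa$ is infinite, then $T(u)=\infty$ for every $u\neq0$.
\end{lemma}

\begin{proof}
We have $T(0)=0$, $T(tu)=T(u)$ for $t\neq0$, and $T(u+u')\leq T(u)+T(u')$. So $\{T=0\}$ and $\{T<\infty\}$ are subspaces, and they are $\Lambda$-invariant by \eqref{eq.super}. For a basis $(e_i)$ we have $\kappa(\cH)\leq\sum_iT(e_i)$. Hence the first subspace is proper, and so is the second when $\kappa$ is infinite. Now apply {\bf(Irr)}.
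\end{proof}

\begin{lemma}\label{lem.stretch}
Let $g_k$ be affine maps and $t_k$ real numbers such that $t_k\hat g_k$ converges to some $M\in\cC$ with centre $x$. Then, for all $v\in\R^d$ and $\varepsilon>0$,
\[
\liminf_kW\bigl(g_k[x-\varepsilon v,x+\varepsilon v]\bigr)\geq T(M^\circ v).
\]
\end{lemma}

\begin{proof}
For every affine function $f$,
\[
t_kf\bigl(g_k(x\pm\varepsilon v)\bigr)\longrightarrow\hat fM(x\pm\varepsilon v,1)=\pm\varepsilon\,\nabla f\,M^\circ v .
\]
If $\nabla f\,M^\circ v\neq0$, then for large $k$ the function $f$ changes sign on the image segment, so $[f]$ meets it. Fatou's lemma concludes.
\end{proof}

\section{Proof of Theorem~\ref{th.main}}\label{sec.main}

Assume {\bf(Irr)}, {\bf(NI)} and {\bf(NF)}. The alternatives (i) and (ii) exclude each other. Each implies \eqref{eq.LC}: the first because $|X_n^x-X_n^y|\leq|\Pi_n||x-y|$, the second because $X_n^x$ eventually leaves $K$.

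If $\Lambda$ is bounded, (i) holds by Lemma~\ref{lem.bounded}. In the next two subsections $\Lambda$ is unbounded, and $\kappa$ is given by Proposition~\ref{prop.kappa}.

Let $\cM\subset\cC$ be the random closed cone of all limits $\lim_kt_k\hat L_{n_k}$, with $t_k\in\R$ and $n_k\to\infty$. Apply Lemma~\ref{lem.cluster} in the projective space of matrices. It shows that $\cM$ is a.s.\ stable under left multiplication by $\hat\gamma$ for all $\gamma\in\Gamma$. Passing to the closure,
\begin{equation}\label{eq.stable}
\cC\cM\subset\cM\quad\text{a.s.}
\end{equation}

\subsection{The case where $\kappa$ is infinite}

\begin{prop}
If $\kappa$ is infinite, then {\rm(i)} holds.
\end{prop}

\begin{proof}
We work on the almost sure event where \eqref{eq.stable} holds and $W_\infty(\cB_r)<\infty$ for all integers $r$.

Suppose that $M\in\cM$ has a centre $x$, and pick $v$ with $M^\circ v\neq0$. For $r\geq|x|+|v|$, Lemmas~\ref{lem.stretch} and~\ref{lem.T} give $W_\infty(\cB_r)\geq T(M^\circ v)=\infty$, which is impossible. So no element of $\cM$ has a centre. By Lemma~\ref{lem.centre}(b) and \eqref{eq.stable}, it follows that $M^\circ=0$ for every $M\in\cM$.

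Applied to the cluster points of $\hat L_n/|\hat L_n|$, this says that $|\Pi_n|=o(|\hat L_n|)$. Since $|\hat L_n|\leq|\Pi_n|+1+|X_n^0|$, we get $|\Pi_n|=o(1+|X_n^0|)$. Finally $|X_n^x-X_n^0|\leq|\Pi_n||x|$, so $0$ may be replaced by any $x$.
\end{proof}

\subsection{The case where $\kappa$ is finite}

\begin{prop}
If $\kappa$ is finite, then {\rm(ii)} holds.
\end{prop}

\begin{proof}
Normalise $\kappa$ to be a probability measure. Then $\kappa P=\kappa$, the sequence $W(L_nC)$ is a bounded martingale, and $\E W_\infty(C)=W(C)$.

\step{Step 1: points have zero width.}
For a non-empty affine subspace $F$, let $w(F)=\kappa\{H:H\supset F\}$. Then $w(F)=\E\,w(\gamma_1F)$. Suppose that $w$ is not identically zero, and let $k\leq d-1$ be the largest dimension of a subspace with $w(F)>0$.

Two distinct $k$-dimensional affine subspaces span a larger one, so the hyperplanes containing both form a null set. Hence the values of $w$ on $k$-dimensional subspaces sum to at most $1$, and their maximum is attained on a finite family. By the mean value identity, this family is stable under almost every $\gamma_1$, hence under $\Gamma$. This contradicts Lemma~\ref{lem.flats}.

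Thus $W(\{x\})=0$ for all $x$, and $W(\cB(x,\varepsilon))\to0$ as $\varepsilon\to0$. If $|x-x'|\leq\varepsilon$ and $|y-y'|\leq\varepsilon$, a hyperplane that meets exactly one of $[x,y]$ and $[x',y']$ must meet $\cB(x,\varepsilon)$ or $\cB(y,\varepsilon)$. So $(x,y)\mapsto W([x,y])$ is continuous.

\step{Step 2: for each $x$, almost surely, $\liminf_n(1+|X_n^x|)/|\hat L_n|>0$.}
By Step 1, $\E W_\infty(\cB(x,1/k))\to0$, so $\inf_kW_\infty(\cB(x,1/k))=0$ a.s. If some $M\in\cM$ had centre $x$, Lemmas~\ref{lem.stretch} and~\ref{lem.T} would bound this infimum below by a positive number. So no cluster point of $\hat L_n/|\hat L_n|$ vanishes at $(x,1)$, which is the claim.

\step{Step 3: almost surely, $M^\circ\neq0$ for every non-zero $M\in\cM$.}
Since $W_\infty\leq1$ and $\E W_\infty(\cB_r)\to1$, we have $\sup_{r\in\mathbb N}W_\infty(\cB_r)=1$ a.s. Let $M=\lim_kt_k\hat L_{n_k}$ satisfy $M^\circ=0$ and $M(0,1)=(b,c)\neq0$. Then $t_kf\circ L_{n_k}$ converges to the constant $\hat f(b,c)$, uniformly on $\cB_r$. If this constant is non-zero, $[f]$ misses $L_{n_k}\cB_r$ for large $k$. Therefore, for every $r$,
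\[
W_\infty(\cB_r)\leq1-\kappa\{[f]:\hat f(b,c)\neq0\}.
\]
The subtracted mass equals $1-W(\{b/c\})=1$ if $c\neq0$, and $T(b)>0$ if $c=0$. This is a contradiction. In particular $\liminf_n|\Pi_n|/|\hat L_n|>0$ a.s.

\step{Step 4: $|\hat L_n|\to\infty$ almost surely.}
Almost surely, $W(L_n[x,y])$ converges for all rational points $x,y$. Suppose that a subsequence of $(L_n)$ converges to an affine map $g$. By Lemma~\ref{lem.cluster}, each $\gamma g$ with $\gamma\in\Gamma$ is also a cluster point. The continuity proved in Step 1 gives
\begin{equation}\label{eq.const}
W(\gamma g[x,y])=W(g[x,y])\qquad(\gamma\in\Gamma),
\end{equation}
first for rational $x,y$ and then for all $x,y$.

By Step 3, $\hat g^\circ\neq0$. By Lemma~\ref{lem.centre}(b), there are $g_k\in\Gamma$ and $t_k\in\R$ such that $t_k\hat g_k\hat g$ converges to some $M$ with a centre $x$. Pick $v$ with $M^\circ v\neq0$. By \eqref{eq.const} and Lemma~\ref{lem.stretch},
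\[
W\bigl(g[x-\varepsilon v,x+\varepsilon v]\bigr)\geq T(M^\circ v)>0\qquad\text{for all }\varepsilon>0 .
\]
Letting $\varepsilon\to0$ contradicts Step 1.

\medskip
Steps 2--4, together with $|\Pi_n|\leq|\hat L_n|$ and $|X_n^x|\leq(1+|x|)|\hat L_n|$, give (ii).
\end{proof}

\subsection{Non-positive Lyapunov exponent}

Part (b) of the next lemma will be used in Section~\ref{sec.dir}.

\begin{lemma}\label{lem.critical}
Assume that $\Lambda$ is strongly irreducible, that $\E\ln^+|A_1|<\infty$ and that $\lambda_1\leq0$.
\begin{enumerate}[label=\rm(\alph*)]
\item $\P(|\Pi_n|\to\infty)=0$.
\item If {\bf(NI)} holds, then $\Lambda$ contains a matrix of norm less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrices are invertible, so this is a tail event. Suppose it has probability one. By (F1), $|\Pi_nv|\to\infty$ a.s.\ for each $v\neq0$. Let $\nu$ be a stationary probability measure for the action of $A_1$ on the projective space. The numbers $\ln(|\Pi_nv|/|v|)$ are the Birkhoff sums of $F=\ln(|A_1v|/|v|)$ for the skew product over the one-sided shift, which preserves $\P\otimes\nu$. By (F2), $\int F>0$. Since $n\int F\leq\E\ln|\Pi_n|$, we get $\lambda_1>0$, a contradiction.

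(b) By Lemma~\ref{lem.bounded}, we may assume that $\Lambda$ is unbounded. Suppose that $|A|\geq1$ on $\Lambda$. The function $\psi(v)=\inf_n|\Pi_nv|/|\Pi_n|$ is $1$-Lipschitz, and it is a.s.\ positive at each $v\neq0$ by (F1). By compactness of the sphere, there is $c>0$ such that $\P(\psi(v)\geq c)\geq\frac12$ for all unit vectors $v$.

For $K>0$, the time $\tau=\inf\{n:|\Pi_n|\geq K\}$ is a.s.\ finite. Indeed, on $\{\tau=\infty\}$ the sequence $(\Pi_n)$ has a cluster point $M\neq0$, and $\Lambda M$ is bounded by Lemma~\ref{lem.cluster}. The vectors with bounded $\Lambda$-orbit form an invariant subspace, so $\Lambda$ would be bounded.

At time $\tau$, choose a unit vector $u$ with $|\Pi_\tau u|\geq K$. By the strong Markov property, with probability at least $\frac12$,
\[
|\Pi_n|\geq|\Pi_{\tau,n}\Pi_\tau u|\geq cK|\Pi_{\tau,n}|\geq cK\qquad\text{for all }n\geq\tau .
\]
Letting $K\to\infty$ gives $\P(|\Pi_n|\to\infty)\geq\frac12$, contrary to (a).
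\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th.main}]
Assume that $\E\ln^+|A_1|<\infty$ and $\lambda_1\leq0$. If $\Lambda$ is strongly irreducible, Lemma~\ref{lem.critical}(a) excludes (ii), so (i) holds. We reduce the general case to this one.

Let $\bG$ be the Zariski closure of $\Gamma$ in $\Aff(\R^d)$, and let $\bG_0$ be its Zariski identity component, a normal subgroup of finite index. Let $0=\tau_0<\tau_1<\cdots$ be the times at which $L_n\in\bG_0$. They are the return times of a random walk on a finite group, so $\E\tau_1<\infty$. The blocks $L_{\tau_{k-1},\tau_k}$ are i.i.d., with some law $\mu_0$. By Wald's identity $\E\ln^+|\Pi_{\tau_1}|<\infty$, and the top exponent of $\mu_0$ is $\lambda_1\E\tau_1\leq0$. The cosets of $\bG_0$ are open in $\bG$, so the semigroup generated by $\supp\mu_0$ contains $\Gamma\cap\bG_0$ and is Zariski dense in $\bG_0$.

By Clifford's theorem, $\R^d=V_1\oplus\dots\oplus V_m$, where the $V_i$ are irreducible under the linear action of $\bG_0$ and are translates of one another under $\bG$. The group $\bG_0$ acts affinely on each quotient $\R^d/\bigoplus_{j\neq i}V_j$. The image of $\mu_0$ in this action has three properties.
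\begin{itemize}
\item It is strongly irreducible, because $\bG_0$ is Zariski connected.
\item It satisfies {\bf(NF)}. A fixed point would lift to a proper affine subspace with finite $\bG$-orbit, contrary to Lemma~\ref{lem.flats}.
\item It satisfies {\bf(NI)}. Otherwise $\bG_0$ would act boundedly on $V_i$, hence on every $V_j$, and the linear part of $\bG$ would be bounded.
\end{itemize}
So (i) holds in each quotient, which gives $|\Pi_{\tau_k}|_{V_i}=o(1+|X^0_{\tau_k}|)$ a.s.\ for every $i$. Hence $|\Pi_{\tau_k}|=o(1+|X^0_{\tau_k}|)$ a.s., and this excludes (ii).
\end{proof}

\section{Local contraction in every direction}\label{sec.dir}

In the first two subsections we assume the hypotheses of Theorem~\ref{th.dir}. Proximality implies {\bf(NI)} because $d\geq2$, so Theorem~\ref{th.main}(i) holds. By (F3), $\lambda_2<0$.

\subsection{Backward products}

\begin{prop}\label{prop.backward}
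Almost surely, $|\Pi_{-n,0}|+|L_{-n,0}(0)|\to\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.critical}(b), $\Gamma$ contains a strict contraction $\gamma_\circ$. Let $p$ be its fixed point. Since $\gamma_\circ^kx\to p$ for every $x$, Lemma~\ref{lem.excessive} applies to the recursion on $\R^d$, with any $\phi$ positive at $p$. It gives a non-zero excessive Radon measure $m$. This measure is infinite by (F5) and Lemma~\ref{lem.flats}.

Since $L_{-n-1,0}^{-1}=\gamma_{-n}^{-1}L_{-n,0}^{-1}$, the sequence $m(L_{-n,0}^{-1}\cB_r)$ is a non-negative supermartingale. Almost surely, it is therefore bounded for every integer $r$.

Suppose that $(L_{-n,0})$ has a cluster point $g$ among the affine maps. By Lemma~\ref{lem.cluster}, the maps $g\gamma_\circ^k$ are cluster points. So is their limit, the constant map with value $g(p)$. Take $r>|g(p)|$. Along a subsequence converging to that constant map, every point of $\R^d$ eventually lies in $L_{-n,0}^{-1}\cB_r$. By Fatou's lemma, $m(L_{-n,0}^{-1}\cB_r)\to\infty$ along this subsequence, a contradiction.
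\end{proof}

The first assertion of the next lemma is a form of the construction of the stationary line in \cite[Theorem 4]{ABP}. Let $V$ be the hyperplane given by (F4).

\begin{lemma}\label{lem.line}
There is a random unit vector $\vv$, a function of $(A_k)_{k\leq0}$, such that the orthogonal projection $Q$ onto $\vv^\perp$ satisfies, almost surely,
\[
\sup_{n\geq0}\ \sup_{z\in\cB_r}|QL_{-n,0}(z)|<\infty\qquad\text{for every }r.
\]
Moreover $\R^d=\R\vv\oplus V$ a.s.
\end{lemma}

\begin{proof}
The transposes $\Pi_{-n,0}^{\mathsf T}=A_{-n+1}^{\mathsf T}\cdots A_0^{\mathsf T}$ form a left random walk with the same Lyapunov exponents as $(\Pi_n)$. Apply (F4) to it, and write the resulting hyperplane as $\vv^\perp$. Then $|Q\Pi_{-n,0}|=|\Pi_{-n,0}^{\mathsf T}Q|$ decays exponentially. Also $\ln^+|B_{-k}|=o(k)$ a.s. The first assertion follows from
\[
L_{-n,0}(z)=\Pi_{-n,0}z+\sum_{k=0}^{n-1}\Pi_{-k,0}B_{-k}.
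\]
For fixed $v\neq0$, (F1) gives $\frac1n\ln|\Pi_nv|\to0>\lambda_2$ a.s., so $v\notin V$ a.s. Since $\vv$ and $V$ are independent, $\vv\notin V$ a.s.
\end{proof}

\subsection{Proof of Theorem~\ref{th.dir}}

Fix $\tilde v$ and an integer $r\geq1$. Call a pair of integers $j<n$ a \emph{hit} if the affine function $h=\tilde v\circ L_{j,n}$ satisfies $|\nabla h|\geq1/r$ and vanishes somewhere in $\cB_r$. We show that, almost surely, $(0,n)$ is a hit for only finitely many $n$.

\step{Step 1: good times.}
For $C\geq1$ put $C_1=C+2C(C+r)$. For an integer $N\geq1$, let $\cG$ be the event on which the following four conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item $|QL_{-n,0}(z)|\leq C$ for all $n\geq0$ and $z\in\cB_r$, and every linear form $\tilde u$ satisfies $|\tilde u|\leq C(|\tilde u\vv|+|\tilde u|_V)$.
\item $|\Pi_{0,n}|_V\leq1/\bigl(2Cr(1+|\tilde v|)\bigr)$ for all $n\geq N$.
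\item $|\Pi_{0,n}|\leq(1+|L_{0,n}(0)|)/(2r)$ for all $n\geq N$.
\item $|\Pi_{-n,0}|+|L_{-n,0}(0)|>3C_1+2$ for all $n\geq N$.
\end{enumerate}
By Lemma~\ref{lem.line}, the probability of (G1) tends to $1$ as $C\to\infty$. For fixed $C$, the probabilities of (G2), (G3) and (G4) tend to $1$ as $N\to\infty$, by (F4), Theorem~\ref{th.main}(i) and Proposition~\ref{prop.backward} respectively. So $\P(\cG)$ can be made arbitrarily close to $1$.

Call the time $k$ \emph{good} if $\theta^k\omega\in\cG$. Write $\vv_k=\vv\circ\theta^k$ and $V_k=V\circ\theta^k$.

\step{Step 2: if $j,k$ are good, $k-j\geq N$ and $n-k\geq N$, then $(j,n)$ and $(k,n)$ are not both hits.}
Suppose they are. Let $h=\tilde v\circ L_{k,n}$ and $\tilde u=\nabla h=\tilde v\,\Pi_{k,n}$. We have $|\tilde u|\geq1/r$, so (G2) at time $k$ gives $|\tilde u|_{V_k}\leq|\tilde u|/(2C)$. By (G1) at time $k$, it follows that
\[
|\tilde u\vv_k|\geq|\tilde u|/(2C).
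\]
The function $h$ vanishes at some $y\in\cB_r$. Since $(j,n)$ is a hit, it also vanishes at $p=L_{j,k}(z)$ for some $z\in\cB_r$. By (G1) at time $k$, we can write $p=t\vv_k+q$ with $|q|\leq C$. From $\tilde u(p-y)=0$ we get
\[
|t|\,|\tilde u\vv_k|\leq|\tilde u|\,(C+r).
\]
Hence $|t|\leq2C(C+r)$ and $|p|\leq C_1$.

Let $b=L_{j,k}(0)$. By (G3) at time $j$,
\[
|b|\leq|p|+r|\Pi_{j,k}|\leq C_1+\tfrac12(1+|b|).
\]
So $|b|\leq2C_1+1$, and (G3) then gives $|\Pi_{j,k}|\leq C_1+1$. Thus $|\Pi_{j,k}|+|b|\leq3C_1+2$, which contradicts (G4) at time $k$.

\step{Step 3: mass transport.}
By Step 2, any two good times $j\leq-N$ for which $(j,0)$ is a hit differ by less than $N$. So there are at most $2N$ good times $j<0$ for which $(j,0)$ is a hit. By shift invariance, which is the simplest case of the mass transport principle \cite[Chapter 8]{LP},
\begin{align*}
\E\bigl[\one_\cG\,\#\{n\geq1:(0,n)\text{ is a hit}\}\bigr]
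&=\sum_{n\geq1}\P\bigl(-n\text{ is good and }(-n,0)\text{ is a hit}\bigr)\\
&\leq2N .
\end{align*}
The number of hits $(0,n)$ is therefore a.s.\ finite on $\cG$. Letting $\P(\cG)\to1$, it is finite almost surely.

\step{Step 4: conclusion.}
If $|\tilde v\,\Pi_n|\geq(1+|\tilde vX_n^0|)/r$, then $(0,n)$ is a hit. Since $r$ is arbitrary, $|\tilde v\,\Pi_n|=o(1+|\tilde vX_n^0|)$ a.s. As $|\tilde vX_n^x-\tilde vX_n^0|\leq|\tilde v\,\Pi_n||x|$, this gives \eqref{eq.ratio}. On the same event, for all $x$ and $y$,
\[
\delta_n:=|\tilde v(X_n^x-X_n^y)|=o(1+|\tilde vX_n^x|),
\]
which gives \eqref{eq.dir}. Finally, if $[\tilde vX_n^x,\tilde vX_n^y]\supset I$, then $|\tilde vX_n^x|\leq\delta_n+\max_{s\in I}|s|$. Along an infinite set of such times we would have $\delta_n\to0$, whereas $\delta_n$ is at least the length of $I$. \qed

\subsection{Proof of Proposition~\ref{prop.example}}

Identify $\R^2$ with $\mathbb C$, and let $\tilde v=\operatorname{Re}$. Let $(U_n)$ be i.i.d.\ and uniform on the unit circle. Let $(\xi_n)$ be an independent i.i.d.\ sequence, non-constant, integrable and centred, with $\xi_n\leq1$. Put
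\[
\gamma_n(z)=e^{\xi_n}U_n(z+1),\qquad S_n=\xi_1+\dots+\xi_n,\qquad\Sigma_n=\sum_{k=0}^{n-1}e^{-S_k}.
\]
This law has all the properties listed in the proposition, except possibly the failure of \eqref{eq.dir}.

\step{Step 1: the law of $\xi_1$ can be chosen so that}
\begin{equation}\label{eq.series}
\sum_{n\geq1}\frac{\one_{S_n\geq0}}{1+\Sigma_n}=\infty\quad\text{a.s.}
\end{equation}
Let $J_n$ be i.i.d.\ non-negative integers with $\P(J_n=j)=p_j>0$ for $j\geq1$. Put $\xi_n=1$ if $J_n=0$, and $\xi_n=1-2^{-j}/p_j$ if $J_n=j\geq1$. Then $\xi_n$ is integrable and centred.

Let $\xi_n^{(j)}$ be equal to $\xi_n$ if $J_n\leq j$, and to $1$ otherwise. Its law depends only on $p_1,\dots,p_j$, and its mean is $2^{-j}>0$. By the law of large numbers, the series \eqref{eq.series} formed with the $\xi_n^{(j)}$ diverges a.s. So there is an integer $N_j\geq1$, depending only on $p_1,\dots,p_j$, such that its first $N_j$ terms sum to at least $j$ with probability at least $1-1/j$.

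Define inductively $p_1=\frac12$ and $p_i=2^{-i}/\max_{j<i}(jN_j)$. Then $N_j\sum_{i>j}p_i\leq1/j$. Hence, with probability at least $1-1/j$, we have $\xi_n=\xi_n^{(j)}$ for all $n\leq N_j$. The sum in \eqref{eq.series} is thus at least $j$ with probability at least $1-2/j$, for every $j$.

\step{Step 2: an exceptional starting point.}
We have $X_n^z=\Pi_n(z+Z_n)$, where $Z_n=\sum_{k=0}^{n-1}\Pi_k^{-1}$ and $|Z_n|\leq\Sigma_n$. Condition on the whole sequence $(\xi_k)$ and on $U_1,\dots,U_{n-1}$. This determines $Z_n$, and the line $\ell_n=\{z:\operatorname{Re}X_n^z=0\}$ passes through $-Z_n$ with a uniformly distributed direction. So $\ell_n$ meets a given open disc $D$ with conditional probability at least $c_D/(1+\Sigma_n)$, for some constant $c_D>0$.

By \eqref{eq.series} and the conditional Borel--Cantelli lemma, almost surely every disc with rational centre and radius meets $\ell_n$ for infinitely many $n$ with $S_n\geq0$. The open sets
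\[
\bigcup_{n\geq N,\ S_n\geq0}\{z:|\operatorname{Re}X_n^z|<1\},\qquad N\geq1,
\]
are then dense. By Baire's theorem they have a common point $x$. For infinitely many $n$ we thus have $\operatorname{Re}X_n^x\in[-1,1]$ and $|\Pi_n|\geq1$. For $y=x+1$ or for $y=x+i$, infinitely many of these $n$ satisfy $|\operatorname{Re}(X_n^x-X_n^y)|\geq1/\sqrt2$. The probability in \eqref{eq.dir} is therefore zero for $I=[-1,1]$. \qed

\end{document}
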